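\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate,amssymb,lmodern}
\usepackage[a4paper, margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\dd{\hbox{-}}
\DeclareMathOperator{\tw}{tw}
\newcommand{\ta}{\operatorname{tree}\hbox{-}\alpha}
\newcommand{\E}{\mathcal{E}}

\newcounter{tbox}
\newcommand{\sta}[1]{\par\vspace*{0.3cm}\refstepcounter{tbox}\noindent\parbox{\textwidth}{(\thetbox) \emph{#1}}\par\vspace*{0.3cm}}

\title{Tree decompositions of (even hole, diamond)-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An \emph{even hole} is an induced cycle of even length, and the \emph{diamond} is $K_4$ minus an edge. Abrishami, Chudnovsky, Hajebi, and Spirkl proved that (even hole, diamond, pyramid, $K_t$)-free graphs have bounded treewidth. It was later shown that pyramids need not be excluded, and, separately, that (even hole, diamond, pyramid)-free graphs have bounded tree-independence number.

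We prove that (even hole, diamond)-free graphs have bounded tree-independence number, as conjectured by Abrishami, Alecu, Chudnovsky, Hajebi, Spirkl, and Vu\v{s}kovi\'c. Hence their treewidth is at most linear in their clique number, and a maximum weight stable set in such a graph can be found in polynomial time. The result remains true if the diamond is replaced by any number of triangles on a common edge, and if even holes are replaced by $C_4$, thetas, prisms, and even wheels. On the other hand, the diamond cannot be replaced by an arbitrary $K_4$-free chordal graph: we construct (even hole, $K_5$)-free graphs of arbitrarily large treewidth with no induced square of the eight-vertex path. This disproves a conjecture of Hajebi.
\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite and simple, and logarithms have base two. We identify a set of vertices with the subgraph that it induces. A graph $G$ \emph{contains} $H$ if some induced subgraph of $G$ is isomorphic to $H$, and otherwise $G$ is \emph{$H$-free}. We write $\alpha(G)$ for the largest size of a stable set of $G$. A \emph{tree decomposition} of $G$ is a tree $T$ together with a \emph{bag} $\chi(t)\subseteq V(G)$ for each $t\in V(T)$, such that:
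\begin{enumerate}[(i)]
\item each edge of $G$ has both ends in some bag;
\item for each $v\in V(G)$, the nodes whose bags contain $v$ form a non-empty subtree of $T$.
\end{enumerate}
The \emph{treewidth} $\tw(G)$ is the least $k$ such that $G$ has a tree decomposition whose bags have size at most $k+1$. The \emph{tree-independence number} $\ta(G)$, introduced in \cite{dms,yolov}, is the least $k$ such that $G$ has a tree decomposition with $\alpha(\chi(t))\leq k$ for all $t$. By Ramsey's theorem, a bound on the tree-independence number of a class bounds the treewidth of its $K_t$-free members for all $t$ at once.

We need names for a few graphs. A \emph{path} in $G$ always means an induced path, its \emph{length} is its number of edges, and its \emph{interior} $P^*$ is obtained from the path $P$ by deleting the ends. A \emph{hole} is an induced cycle with at least four vertices, and it is \emph{even} if its length is even. A \emph{theta} is the union of three internally disjoint paths between two vertices, any two of which induce a hole. A \emph{prism} is the union of three disjoint paths between two disjoint triangles, any two of which induce a hole. A \emph{pyramid} is the union of three paths from a vertex to a triangle, disjoint except at that vertex, any two of which induce a hole. An \emph{even wheel} is a hole together with a further vertex that has an even number, at least four, of neighbors in the hole. For $s\geq 2$, the \emph{book} $B_s$ consists of two adjacent vertices and $s$ pairwise non-adjacent common neighbors of them. The \emph{diamond} is $B_2$.

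Let $\E$ be the class of ($C_4$, theta, prism, even wheel)-free graphs; it includes all even-hole-free graphs. As in \cite{tw4}, we write $\mathcal{C}_t^*$ for the class of (diamond, $K_t$)-free graphs in $\E$, and $\mathcal{C}_t$ for the class of pyramid-free graphs in $\mathcal{C}_t^*$.

Even-hole-free graphs with no triangle have treewidth at most five \cite{cdshv}, whereas the ``layered wheels'' of Sintiari and Trotignon \cite{st} are (even hole, $K_4$)-free and have unbounded treewidth. Layered wheels have many diamonds, and Abrishami, Chudnovsky, Hajebi, and Spirkl showed that in the absence of pyramids this is unavoidable.

\begin{theorem}[\cite{tw4}]\label{thm:source}
For each $t$, the class $\mathcal{C}_t$ has bounded treewidth.
\end{theorem}

Their bound exceeds $t\cdot R(t,4)$, where $R$ denotes the Ramsey number. Theorem \ref{thm:source} has since been strengthened in two directions. In the first, Abrishami, Alecu, Chudnovsky, Hajebi, Spirkl, and Vu\v{s}kovi\'c \cite{ti1} bounded the tree-independence number of (diamond, pyramid)-free graphs in $\E$, and they proposed that pyramids can be allowed.

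\begin{conjecture}[\cite{ti1}]\label{conj:diamond}
The tree-independence number of (even hole, diamond)-free graphs is bounded by an absolute constant.
\end{conjecture}

As far as we know, the best bound until now was $O(\log^{10}n)$, which holds for all $n$-vertex even-hole-free graphs \cite{ti4}.

In the second direction, the clique number stays bounded. Alecu, Chudnovsky, Hajebi, and Spirkl \cite{tw11} proved that (even hole, $H$, $K_t$)-free graphs have bounded treewidth if $H$ is a forest plus a universal vertex (for instance, the diamond), and also if $t=4$ and $H$ is any $K_4$-free chordal graph. Here \emph{chordal} means having no hole. Hajebi \cite{hajebi} proved further cases and conjectured the following; layered wheels show that no other $H$ can work.

\begin{conjecture}[\cite{hajebi}]\label{conj:hajebi}
If $t\geq 4$ and $H$ is a $K_4$-free chordal graph, then (even hole, $H$, $K_t$)-free graphs have bounded treewidth.
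\end{conjecture}

We prove Conjecture \ref{conj:diamond} and disprove Conjecture \ref{conj:hajebi}. Our main theorem, whose case $s=2$ implies Conjecture \ref{conj:diamond}, is as follows.

\begin{theorem}\label{thm:main}
There is a constant $c$ such that for all $s\geq 2$, every $B_s$-free graph $G\in\E$ satisfies $\ta(G)\leq cs\log s$.
\end{theorem}

This yields Theorem \ref{thm:source} with pyramids allowed and with the right order of growth in $t$.

\begin{theorem}\label{thm:linear}
There is a constant $c'$ such that for all $t\geq 3$, the largest treewidth of a graph in $\mathcal{C}_t^*$ is at least $2t-3$ and at most $c't$. The same holds for (even hole, diamond, $K_t$)-free graphs.
\end{theorem}

A maximum weight stable set can be found in polynomial time in every class of bounded tree-independence number \cite{dfgkm,dms}. Theorem \ref{thm:main} therefore gives such an algorithm for (even hole, diamond)-free graphs, which was left open in \cite{ti1}.

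Let $P_8^2$ be the graph with vertices $v_1,\ldots,v_8$ in which $v_i$ and $v_j$ are adjacent when $|i-j|\in\{1,2\}$. It is chordal and $K_4$-free, so the next theorem refutes Conjecture \ref{conj:hajebi} for every $t\geq 5$, that is, for every $t$ for which it was open. It also shows that $P_8^2$ cannot take the place of the book in Theorem \ref{thm:main}.

\begin{theorem}\label{thm:counter}
There are (even hole, $P_8^2$, $K_5$)-free graphs of arbitrarily large treewidth.
\end{theorem}

Our constants are large, and we do not know the best value of $c'$ or the best dependence on $s$. We also do not determine exactly which graphs $H$ satisfy the conclusion of Conjecture \ref{conj:hajebi} when $t\geq 5$.

\subsection{Proof outline}
By a theorem of \cite{tw15}, graphs in $\E$ have balanced separators that are dominated by a bounded number of vertices. As in \cite{ti4,ti2}, this reduces Theorem \ref{thm:main} to separating two given non-adjacent vertices $a$ and $b$ by a set of small independence number. We do this in two steps.

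First, we find a fractional separator: for every probability distribution on the paths from $a$ to $b$ in a graph in $\E$, some two vertices have a common closed neighborhood that meets the interior of the random path with probability bounded away from zero. If not, then a study of six independent samples shows that some neighbor of $a$ attaches to a constant proportion of the paths. Repeating this, we grow a short path whose vertices all attach to one hole, and parity gives a contradiction. The idea of growing a subgraph out of the first vertices of many paths comes from \cite{tw8,tw11}, where the paths are disjoint and the clique number is bounded. Random paths let us do without both assumptions.

Second, we round the fractional separator. Linear programming duality for separators made of cliques was developed in \cite{klssx} and applied to even-hole-free graphs in \cite{ti4}, with a loss depending on the number of vertices. We show that when common neighborhoods have bounded independence number, the loss does not depend on the number of vertices.

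The graphs in Theorem \ref{thm:counter} are a variant of the layered wheels of \cite{st}. The new feature is that certain pairs of adjacent vertices are handled as a single vertex when later layers are attached. This raises the clique number by one and restricts the way in which diamonds overlap.

\subsection{Organization}
Section \ref{sec:tools} collects preliminary lemmas. We find the fractional separator in Section \ref{sec:random} and round it in Section \ref{sec:round}. Section \ref{sec:main} completes the proof of Theorem \ref{thm:main}. Section \ref{sec:constr} contains the constructions for Theorems \ref{thm:linear} and \ref{thm:counter}.

\section{Tools}\label{sec:tools}

For $X\subseteq V(G)$, we let $N(X)$ be the set of vertices outside $X$ that have a neighbor in $X$, and $N[X]=X\cup N(X)$; we write $N(v)$ and $N[v]$ when $X=\{v\}$. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. A vertex is \emph{complete} to a set if it is adjacent to all its members. For a real function $w$ on $V(G)$, we write $w(X)=\sum_{v\in X}w(v)$.

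\subsection{Balanced separators}
A \emph{weight function} on $G$ is a map $w:V(G)\to[0,1]$ with $w(G)=1$. We call $X\subseteq V(G)$ a \emph{$w$-balanced separator} if no component of $G\setminus X$ has weight more than $\frac12$. The only deep result that we use is due to Chudnovsky, Gartland, Hajebi, Lokshtanov, and Spirkl.

\begin{theorem}[\cite{tw15}]\label{thm:dom}
There is an integer $d\geq 1$ such that for every $G\in\E$ and every weight function $w$ on $G$, there is a set $Y$ of at most $d$ vertices for which $N[Y]$ is a $w$-balanced separator.
\end{theorem}

The next lemma is standard (see \cite{ti1,ti2}); we include its short proof.

\begin{lemma}\label{lem:bs}
Let $k\geq 1$ be an integer. If for every weight function $w$ on $G$ there is a $w$-balanced separator $X$ with $\alpha(X)\leq k$, then $\ta(G)\leq 5k$.
\end{lemma}
\begin{proof}
The hypothesis passes to induced subgraphs. We show by induction on $|V(G)|$ that every set $Z$ with $\alpha(Z)\leq 4k$ lies in a bag of a tree decomposition whose bags have independence number at most $5k$. If $\alpha(G)\leq 4k$, one bag suffices. Otherwise, enlarge $Z$ until $\alpha(Z)=4k$, let $I\subseteq Z$ be stable of size $4k$, and let $X$ be the separator for the uniform weight function on $I$. For each component $D$ of $G\setminus X$, the set $I\setminus(D\cup X)$ has at least $k$ vertices and is anticomplete to $D$. Thus $\alpha(Z\cap D)\leq 3k$, and induction applies to the graph $D\cup X$ and the set $(Z\cap D)\cup X$. Join the resulting decompositions to a new node with bag $Z\cup X$.
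\end{proof}

To pass from independence number to size, we use a bound of Wagon.

\begin{lemma}[\cite{wagon}]\label{lem:wagon}
The vertex set of a $C_4$-free graph $G$ is the union of at most $\binom{\alpha(G)+1}{2}$ cliques.
\end{lemma}

\subsection{Holes}
Let $H$ be a hole and let $v\notin H$. We say that $v$ is a \emph{cap} for $H$ if $v$ has exactly two neighbors in $H$ and they are adjacent, and that $v$ is \emph{major} for $H$ if it has two non-adjacent neighbors in $H$. A vertex outside $H$ with at least two neighbors in $H$ is a cap or is major. The following lemma comes from a parity argument in \cite{tw4}.

\begin{lemma}\label{lem:major}
Let $H$ be a hole of $G\in\E$, and let $u,v\notin H$ be adjacent vertices with no common neighbor in $H$. If $u$ is major for $H$ and $v$ has a neighbor in $H$, then $v$ is a cap for $H$.
\end{lemma}
\begin{proof}
As $G$ has no theta and no even wheel, a vertex outside a hole with a positive even number of neighbors in it is a cap for it. The neighbors of $u$ divide $H$ into paths, and each neighbor of $v$ in $H$ lies in the interior of one of them. Let $Q$ be such a path with $Q^*\neq\emptyset$. Then $Q\cup\{u\}$ is a hole, and $v$ is not a cap for it, because $v$ is adjacent to $u$ and to neither end of $Q$. So $v$ has an odd number of neighbors in $Q\cup\{u\}$, and an even number in $Q^*$. Summing over $Q$, we find that $v$ has a positive even number of neighbors in $H$.
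\end{proof}

\begin{lemma}\label{lem:caps}
Let $H$ be a hole of $G\in\E$, let $q,q'$ be distinct caps for $H$, and let $F$ be a path from $q$ to $q'$ such that $F^*$ is anticomplete to $H$ (possibly $F^*=\emptyset$). Then $q$ and $q'$ have the same neighbors in $H$.
\end{lemma}
\begin{proof}
If $q,q'$ have no common neighbor in $H$, then $H\cup F$ is a prism. If they have exactly one, say $r$, then $(H\setminus\{r\})\cup F$ is a hole in which $r$ has exactly four neighbors, so $G$ contains an even wheel.
\end{proof}

\subsection{Random paths}
For distinct vertices $u,v$, let $Z(u,v)=N[u]\cap N[v]$.

\begin{lemma}\label{lem:Z}
If $G$ is $(C_4,B_s)$-free, then $\alpha(Z(u,v))\leq s$ for all distinct $u,v\in V(G)$.
\end{lemma}
\begin{proof}
If $u,v$ are non-adjacent, then $Z(u,v)$ is a clique. If they are adjacent, then a stable set of size $s\geq 2$ in $Z(u,v)$ avoids $u$ and $v$, and forms $B_s$ with them.
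\end{proof}

Let $a,b$ be distinct non-adjacent vertices. A \emph{random $(a,b)$-path} is a path from $a$ to $b$ drawn from some probability distribution. A random $(a,b)$-path $P$ is \emph{$\varepsilon$-spread} if
$$\Pr[P^*\cap Z(u,v)\neq\emptyset]\leq\varepsilon\quad\text{for all distinct }u,v\in V(G).$$
For $S\subseteq V(G)$, let $\widehat S$ consist of $S$ and all vertices with at least two neighbors in $S$.

\begin{lemma}\label{lem:hat}
If $P$ is $\varepsilon$-spread and $S\subseteq V(G)$, then $\Pr[P^*\cap\widehat S\neq\emptyset]\leq\binom{|S|+1}{2}\varepsilon$.
\end{lemma}
\begin{proof}
The set $\widehat S\setminus S$ is covered by $\binom{|S|}{2}$ sets $Z(u,v)$. A vertex $u\in S$ either is isolated, and so is never in $P^*$, or lies in $Z(u,v)$ for a neighbor $v$ of $u$.
\end{proof}

\section{Random paths and common neighborhoods}\label{sec:random}

The aim of this section is to show that a random path in a graph in $\E$ cannot be very well spread. Books are not excluded here. Most of the work is in the first lemma.

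\begin{lemma}\label{lem:six}
Let $G\in\E$, and let $P$ be an $\varepsilon$-spread random $(a,b)$-path in $G$, where $\varepsilon\leq 10^{-4}$. Let $x$ be the neighbor of $a$ in an independent copy of $P$. Then $x$ has a neighbor in $P^*$ with probability at least $\frac1{40}$.
\end{lemma}
\begin{proof}
Let $P_1,\ldots,P_6$ be independent copies of $P$; they need not be internally disjoint. Let $x_i$ and $y_i$ be the neighbors of $a$ and $b$ in $P_i$, respectively, and let $P_i'=P_i\setminus\{a\}$, ordered from $x_i$ to $b$.

For $i\neq j$, let $r_{ij}$ be the first vertex of $P_i'$ with a neighbor in $P_j'$. Let $R_{ij}$ be the union of the subpath of $P_i'$ from $x_i$ to $r_{ij}$ and the subpath of $P_j'$ from $x_j$ to the first neighbor of $r_{ij}$. For distinct $i,j,k$, consider the first vertex of $P_k'$ with a neighbor in $R_{ij}$. If this vertex exists and forms a triangle together with all its neighbors in $R_{ij}$, let $T_{ijk}$ be that triangle; otherwise let $T_{ijk}=\emptyset$. Note that $T_{ijk}$ depends only on $P_i,P_j,P_k$. Call an outcome \emph{generic} if:
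\begin{enumerate}[(a)]
\item every $P_i$ has length at least three;
\item $y_1,\ldots,y_6$ are distinct and pairwise non-adjacent; and
\item for all distinct $i,j,k,l$, no vertex of $P_l^*$ has two neighbors in $T_{ijk}$.
\end{enumerate}
If (a) fails, then some $P_i^*$ meets $Z(a,b)$. If (b) fails, then $P_j^*$ meets $Z(b,y_i)$ for some $i<j$. If (c) fails, then $P_l^*$ meets one of three sets $Z(u,v)$ determined by $P_i,P_j,P_k$. By independence, the outcome is generic with probability at least $1-(6+15+3\cdot 360)\varepsilon\geq\frac34$. We will show that in every generic outcome, $x_i$ has a neighbor in $P_j^*$ for some $i\neq j$. There are $30$ ordered pairs $(i,j)$, so the lemma follows.

Fix a generic outcome, and suppose that $x_i$ has no neighbor in $P_j^*$ whenever $i\neq j$. Let $U$ be the connected graph induced by $P_1'\cup\cdots\cup P_6'$. For the rest of the proof, $N(\cdot)$ and $N[\cdot]$ refer to $U$. By (a), the vertices $x_1,\ldots,x_6$ are distinct and pairwise non-adjacent, and each has degree one in $U$. They are the only neighbors of $a$ in $U$, so $a$ is not adjacent to any vertex of degree at least two in $U$. By (b), no triangle of $U$ contains $b$.

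\sta{\label{st:edge} Let $i,j,k$ be distinct, and let $R$ be a path in $U$ from $x_i$ to $x_j$. Then $x_k\notin N[R]$. Moreover, if $C$ is the component of $U\setminus N[R]$ containing $x_k$, then there is an edge $e$ of $R$ such that for every $q\in N(C)$, the neighbors of $q$ in $R$ are exactly the ends of $e$.}

The set $H=R\cup\{a\}$ is a hole, and $x_k\notin R$. If the unique neighbor of $x_k$ in $U$ were in $R$, then $H\cup\{x_k\}$ would be a theta. So $x_k\notin N[R]$. Let $q\in N(C)$, and let $Q$ be a path from $x_k$ to $q$ with $Q\setminus\{q\}\subseteq C$. The vertex $q$ is not in $R$, has a neighbor in $R$, and is adjacent to none of $a,x_i,x_j$. If $q$ has just one neighbor in $R$, then $H\cup Q$ is a theta. If $q$ has two non-adjacent neighbors in $R$, then $H\cup Q$ contains a theta between $a$ and $q$. Hence $q$ is a cap for $H$. Any two vertices of $N(C)$ are joined by a path with interior in $C$, and this interior is anticomplete to $H$. By Lemma \ref{lem:caps}, they have the same neighbors in $H$. This proves \eqref{st:edge}.

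\medskip
Relabel $P_2,\ldots,P_6$ so that none of $r_{13},\ldots,r_{16}$ comes after $r_{12}$ on $P_1'$, and let $R=R_{12}$. Since $r_{12}\neq x_1$, the choice of $r_{12}$ shows that the subpath of $P_1'$ from $x_1$ to $r_{12}$ is disjoint from $P_2'$, and that $R$ is a path from $x_1$ to $x_2$.

Let $k\in\{3,4,5,6\}$. As $r_{1k}\in R$, there is a first vertex $q_k$ of $P_k'$ with a neighbor in $R$. Let $Q_k$ be the subpath of $P_k'$ from $x_k$ to $q_k$. By \eqref{st:edge}, $q_k\neq x_k$, $q_k\notin R$, and $q_k$ has exactly two neighbors $u_k,v_k$ in $R$, which are adjacent. We name them so that $u_k$ is closer to $x_1$. Then $T_{12k}=\{q_k,u_k,v_k\}$. In particular, $q_k\neq b$, and so $q_k\in P_k^*$.

\sta{\label{st:distinct} The edges $u_kv_k$ for $k\in\{3,4,5,6\}$ are distinct, and $Q_3,\ldots,Q_6$ are pairwise anticomplete.}

Let $k\neq l$. By (c), $q_l$ does not have two neighbors in $T_{12k}$, so $u_kv_k\neq u_lv_l$. If $Q_k\cup Q_l$ were connected, it would contain a path from $q_k$ to $q_l$ with interior anticomplete to the hole $R\cup\{a\}$, contrary to Lemma \ref{lem:caps}. This proves \eqref{st:distinct}.

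\medskip
Relabel $P_3,\ldots,P_6$ so that $u_3,u_4,u_5,u_6$ occur on $R$ in this order, starting from $x_1$. By \eqref{st:distinct},
$$R'=x_4\dd Q_4\dd q_4\dd v_4\dd R\dd u_5\dd q_5\dd Q_5\dd x_5$$
is a path (possibly $v_4=u_5$). Let $C_3$ and $C_6$ be the components of $U\setminus N[R']$ containing $x_3$ and $x_6$, respectively. The union of $Q_3$ and the part of $R$ strictly before $u_4$ is connected and anticomplete to $R'$, so it lies in $C_3$. Hence $u_4\in N(C_3)$. The neighbors of $u_4$ in $R'$ are $q_4$ and $v_4$, so by \eqref{st:edge}, every vertex of $N(C_3)$ has neighborhood $\{q_4,v_4\}$ in $R'$. Symmetrically, $v_5\in N(C_6)$, and every vertex of $N(C_6)$ has neighborhood $\{u_5,q_5\}$ in $R'$. Therefore $C_3\neq C_6$.

Since $q_4,v_4\in T_{124}$, it follows from (c) that $P_3^*$ is disjoint from $N(C_3)$. Also $b\notin N(C_3)$, because $b$ is in no triangle of $U$. Thus $P_3'\subseteq C_3$. In the same way, using $T_{125}$, we get $P_6'\subseteq C_6$. But then $b\in C_3\cap C_6$, a contradiction.
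\end{proof}

We will apply Lemma \ref{lem:six} in the following form.

\begin{lemma}\label{lem:step}
Let $G\in\E$, let $P$ be an $\varepsilon$-spread random $(a,b)$-path with $\varepsilon\leq10^{-4}$, and let $S$ be a set of at most seven vertices with $a\in S$. Then there is a vertex $x\notin S$ such that $N(x)\cap S=\{a\}$, and $x$ has a neighbor in $P^*$ with probability at least $\frac1{50}$.
\end{lemma}
\begin{proof}
Let $x$ be the neighbor of $a$ in an independent copy of $P$. By Lemmas \ref{lem:hat} and \ref{lem:six}, with probability at least $\frac1{40}-28\varepsilon\geq\frac1{50}$, the vertex $x$ is outside $\widehat S$ and has a neighbor in $P^*$. Some fixed value of $x$ does at least as well as the average.
\end{proof}

\begin{theorem}\label{thm:frac}
Let $G\in\E$, and let $a,b$ be distinct non-adjacent vertices of $G$. Then no random $(a,b)$-path is $10^{-13}$-spread.
\end{theorem}
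\begin{proof}
Suppose that $P$ is such a random path. Starting from $S=\{a,b\}$, we apply Lemma \ref{lem:step} six times, always to a random path that is a function of $P$ and whose interior lies in $P^*$. After each application, we add the new vertex to $S$, and we condition $P$ on the event of probability at least $\frac1{50}$ given by the lemma. After $i$ applications, $P$ is $(50^i\cdot10^{-13})$-spread, and so is every random path with interior in $P^*$. As $50^5\cdot10^{-13}\leq10^{-4}$, all six applications are valid.

The first two applications are to $P$ itself. They give non-adjacent neighbors $a'$ and $z_0$ of $a$, each of which now always has a neighbor in $P^*$. For each outcome, choose a path $Q_0$ from $z_0$ to $a'$ with $Q_0^*\subseteq P^*$. For $i=1,2,3,4$ in turn, apply the lemma to the random $(z_{i-1},a')$-path $Q_{i-1}$. This gives a neighbor $z_i$ of $z_{i-1}$ that, after conditioning, always has a neighbor in $Q_{i-1}^*$. For each outcome, choose a path $Q_i$ from $z_i$ to $a'$ with $Q_i^*\subseteq Q_{i-1}^*$.

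Now $|S|=8$, and $a'\dd a\dd z_0\dd z_1\dd z_2\dd z_3\dd z_4$ is a path. Since $36\cdot50^6\cdot10^{-13}<1$, Lemma \ref{lem:hat} allows us to fix an outcome in which $P^*\cap\widehat S=\emptyset$. For $i\in\{0,1\}$, let $H_i=Q_i\cup\{a,z_0\}$.

\sta{\label{st:holes} For $i\in\{0,1\}$, the set $H_i$ is a hole, and $z_{i+2}$ is a cap for $H_i$.}

The only neighbor of $a$ in $P^*$ is an end of $P^*$. It is adjacent to neither $a'$ nor $z_0$, so it is not in $Q_0^*$. Hence $H_0$ is a hole. For $j\geq1$, order $Q_{j-1}$ from $z_{j-1}$ to $a'$. Then $Q_j^*$ is the final segment of $Q_{j-1}^*$ that starts at the last neighbor of $z_j$. It omits the first vertex of $Q_{j-1}^*$, which is adjacent to $z_{j-1}$ and therefore not to $z_j$. So $z_{j-1}$ has no neighbor in $Q_j^*$. It follows that $H_1$ is a hole, and that $z_{i+1}$ is major for $H_i$. The vertex $z_{i+2}$ has a neighbor in $Q_{i+1}^*\subseteq H_i$, and it has no common neighbor with $z_{i+1}$ in $H_i$. By Lemma \ref{lem:major}, it is a cap for $H_i$. This proves \eqref{st:holes}.

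\medskip
For $i\in\{0,1\}$ and $j\geq i+2$, all neighbors of $z_j$ in $H_i$ lie in $Q_i^*$, and none of them has another neighbor in $S$. By \eqref{st:holes}, $z_3$ has two neighbors in $Q_1^*\subseteq H_0$. Since $z_2$ is a cap for $H_0$, Lemma \ref{lem:caps} implies that $z_3$ is not, and so $z_3$ is major for $H_0$. By Lemma \ref{lem:major}, $z_4$ is a cap for $H_0$. One of its two neighbors in $Q_0^*$ lies in $Q_3^*$, which is a proper final segment of $Q_1^*$, so both lie in $Q_1^*$. Now $z_3$ and $z_4$ are adjacent caps for $H_1$ with no common neighbor in $H_1$, contrary to Lemma \ref{lem:caps}.
\end{proof}

\section{Rounding fractional separators}\label{sec:round}

By duality, Theorem \ref{thm:frac} gives a fractional separator. The next lemma will turn it into a separator of small independence number.

\begin{lemma}\label{lem:intervals}
Let $k,s\geq1$ be integers and let $m=\lceil\log(12ks)\rceil$. Let $G$ be a graph in which $\alpha(N(u)\cap N(v))\leq s$ for all distinct $u,v$. Assign to each vertex $v$ a closed real interval $I_v$ of length $|I_v|\leq1$, so that the intervals of adjacent vertices intersect. Suppose that for every $r\in(0,1)$, the set $S_r=\{v:r\in I_v\}$ satisfies $\alpha(S_r)\geq k$. Then $G$ has a stable set $X$ with $\sum_{v\in X}|I_v|\geq\frac{k}{24m}$.
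\end{lemma}
\begin{proof}
If $r\in(0,1)$ is not an end of any $I_v$, choose a stable set $A_r\subseteq S_r$ of size $k$, depending only on $S_r$. For all other real $r$, let $A_r=\emptyset$. Say that $v$ has \emph{level} $j$ if $2^{-j-1}<|I_v|\leq2^{-j}$, and in that case put $y(v)=2^{-j}$. Let $f_j(r)$ be the number of vertices of level $j$ in $A_r$. Then $\sum_jf_j(r)\leq k$ for all $r$, and $\sum_j\int f_j=k$. Choose a set $J$ of levels, all congruent modulo $m$, with $\sum_{j\in J}\int f_j\geq k/m$.

Independently for each $j\in J$, let $\Gamma_j$ be a uniformly random translate of $3\cdot2^{-j}\mathbb Z$. Let $W_j$ be the set of vertices of level $j$ that lie in $A_r$ for some $r\in\Gamma_j$. For each such vertex, $r$ is unique, and we call it the \emph{anchor} of the vertex. Vertices of $W_j$ with different anchors have disjoint intervals, so $W_j$ is stable. For every interval $I\subseteq\mathbb R$, the expected $y$-weight of the vertices of $W_j$ with anchor in $I$ is $\frac13\int_If_j$. In particular, $W=\bigcup_{j\in J}W_j$ satisfies $\mathbb E\,y(W)\geq\frac k{3m}$.

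Let $B$ be the set of vertices of $W$ that have at least two neighbors of smaller level in $W$.

\sta{\label{st:bad} $\mathbb E\,y(B)\leq\frac12\mathbb E\,y(W)$.}

Call a pair $(u,u')$ of distinct vertices \emph{close} if $u\in W_i$ and $u'\in W_j$ with $i\leq j$, and their anchors differ by less than $3\cdot2^{-i}$. Fix $\Gamma_i$ and $u\in W_i$, and consider the vertices $u'$ for which $(u,u')$ is close. Those of level $i$ have the same anchor as $u$, so their total weight is at most $ky(u)$. Those of larger level have their anchors in a fixed interval of length $6y(u)$, so by independence their expected total weight is at most $2ky(u)$. Hence
$$\mathbb E\sum_{(u,u')\text{ close}}y(u')\leq3k\,\mathbb E\,y(W).$$
Let $v\in B$ have neighbors $u\in W_i$ and $u'\in W_j$, where $u\neq u'$, $i\leq j$, and the level of $v$ exceeds $j$. As $I_v$ meets both $I_u$ and $I_{u'}$, the pair $(u,u')$ is close. On the other hand, $u$ and $u'$ have at most $s$ common neighbors in each stable set $W_l$. So their common neighbors in $W$ of level greater than $j$ have total weight at most
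$$s\,y(u')\sum_{n\geq1}2^{-nm}\leq2s\,2^{-m}y(u')\leq\frac{y(u')}{6k}.$$
Summing over all close pairs proves \eqref{st:bad}.

\medskip
By \eqref{st:bad}, some outcome has $y(W\setminus B)\geq\frac k{6m}$. In any cycle in $W$, a vertex of largest level belongs to $B$, so $W\setminus B$ is a forest. It therefore has a stable set $X$ with $y(X)\geq\frac k{12m}$. Since $|I_v|>y(v)/2$ for all $v\in X$, the lemma follows.
\end{proof}

\begin{theorem}\label{thm:pair}
Let $s\geq2$, let $G\in\E$ be $B_s$-free, and let $a,b$ be distinct non-adjacent vertices of $G$. Then there is a set $X\subseteq V(G)\setminus\{a,b\}$ with $\alpha(X)\leq10^{17}s\lceil\log s\rceil$ that meets every path from $a$ to $b$.
\end{theorem}
\begin{proof}
We may assume that $G$ is connected. Consider the finite zero-sum game in which one player picks a path $P$ from $a$ to $b$, and the other picks a set $Z=Z(u,v)$ and wins if it meets $P^*$. By Theorem \ref{thm:frac} and the minimax theorem, there is a random set $Z$ of this form that meets the interior of each fixed path from $a$ to $b$ with probability at least $10^{-13}$. Put $g(a)=g(b)=0$, and
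$$g(v)=\min\{1,\,10^{13}\Pr[v\in Z]\}$$
for every other vertex $v$. Then $g(P)\geq1$ for every path $P$ from $a$ to $b$. By Lemma \ref{lem:Z}, every stable set $X$ satisfies $g(X)\leq10^{13}\,\mathbb E|X\cap Z|\leq10^{13}s$.

Let $h(v)$ be the minimum of $g(P)$ over all paths $P$ from $a$ to $v$, and let $I_v=[h(v)-g(v),h(v)]$. If $u,v$ are adjacent, then $h(v)-g(v)\leq h(u)$ and $h(u)-g(u)\leq h(v)$, so $I_u$ meets $I_v$. Also $I_a=\{0\}$ and $I_b=\{h(b)\}$, where $h(b)\geq1$. Consequently, for each $r\in(0,1)$, the set $S_r=\{v:r\in I_v\}$ avoids $a$ and $b$ and meets every path between them.

Let $k=10^{17}s\lceil\log s\rceil$, and suppose that $\alpha(S_r)\geq k$ for all $r\in(0,1)$. We have $\lceil\log(12ks)\rceil\leq61+3\lceil\log s\rceil\leq64\lceil\log s\rceil$. So by Lemmas \ref{lem:Z} and \ref{lem:intervals}, there is a stable set $X$ with $g(X)\geq10^{17}s/1536>10^{13}s$, a contradiction. Hence some $S_r$ is as required.
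\end{proof}

\section{Finding balanced separators}\label{sec:main}

It remains to combine Theorems \ref{thm:dom} and \ref{thm:pair}. That results of these two kinds can be combined with only a constant loss is known from a method of Hajebi and Spirkl (see \cite{ti8}); we give a direct argument. The following is Theorem \ref{thm:main} with an explicit bound.

\begin{theorem}\label{thm:explicit}
Let $s\geq2$, let $k=10^{17}s\lceil\log s\rceil$, and let $d$ be as in Theorem \ref{thm:dom}. Then $\ta(G)\leq5(dk+1)$ for every $B_s$-free graph $G\in\E$.
\end{theorem}
\begin{proof}
Suppose not. By Lemma \ref{lem:bs}, there is a weight function $w$ such that whenever $\alpha(X)\leq dk+1$, the graph $G\setminus X$ has a component $D(X)$ of weight more than $\frac12$. Call a vertex $v$ \emph{remote} if there is a set $X_v$ with $\alpha(X_v)\leq k$ and $N[v]\cap D(X_v)=\emptyset$. Let $K$ be the set of vertices that are not remote.

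\sta{\label{st:clique} $K$ is a clique.}

Let $a,b$ be distinct and non-adjacent, and let $X$ be given by Theorem \ref{thm:pair}. One of $a,b$ lies in a component of $G\setminus X$ other than $D(X)$, and so is remote. This proves \eqref{st:clique}.

\medskip
By \eqref{st:clique}, $w(G\setminus K)>\frac12$. Apply Theorem \ref{thm:dom} to $G\setminus K$, with $w$ scaled to have total weight one. We obtain a set $Y$ of at most $d$ remote vertices such that every component $D$ of $G\setminus(K\cup N[Y])$ has $w(D)\leq\frac12$. Let $X=K\cup\bigcup_{v\in Y}X_v$, so that $\alpha(X)\leq dk+1$. For each $v\in Y$, we have $D(X)\subseteq D(X_v)$. Thus $D(X)$ is a connected set of weight more than $\frac12$ that avoids $K\cup N[Y]$, a contradiction.
\end{proof}

\section{Graphs of large treewidth}\label{sec:constr}

Both constructions in this section use the fact that a graph with a $K_n$ minor has treewidth at least $n-1$.

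\subsection{Two linked cliques}
\begin{proof}[Proof of Theorem \ref{thm:linear}]
By Theorem \ref{thm:explicit} with $s=2$ and Lemma \ref{lem:wagon}, every graph in $\mathcal C_t^*$ has a tree decomposition in which each bag is the union of a bounded number of cliques. This gives the upper bound.

For the lower bound, let $n=t-1$. Take a clique $K=\{v_1,\ldots,v_n\}$ and disjoint paths $p_{j,0}\dd p_{j,1}\dd\cdots\dd p_{j,2n}$ for $1\leq j\leq n$. Make $\{p_{1,0},\ldots,p_{n,0}\}$ a clique, and join $v_i$ to $p_{j,2i}$ for all $i,j$. Every triangle of the resulting graph $G$ lies in one of the two cliques, so $G$ is (diamond, $K_t$)-free. Contracting the $n$ paths gives $K_{2n}$, so $\tw(G)\geq2t-3$.

Let $H$ be a hole of $G$. As $G\setminus K$ is chordal, $H$ consists of one or two vertices of $K$ and a path of $G\setminus K$. If $H\cap K=\{v_i\}$, then $H$ has length $4i+3$. If $H\cap K=\{v_i,v_{i'}\}$ with $i<i'$, then the path runs from some $p_{j,2i}$ to some $p_{j',2i'}$. Here $j=j'$, since otherwise $v_ip_{j',2i}$ is a chord. So $H$ has length $2(i'-i)+3$. Hence $G$ is even-hole-free.
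\end{proof}

\subsection{A new layered wheel}
We define graphs $G_1,G_2,\ldots$, where $G_{n+1}$ is obtained from $G_n$ by adding a path $L_{n+1}$ and edges between $L_{n+1}$ and $G_n$. The paths $L_n$ are called \emph{layers}, and each is ordered from left to right. The \emph{label} $\Lambda(p)$ of a vertex $p$ is the set of its neighbors in earlier layers. We will maintain three properties; the first two are as follows.
\begin{enumerate}[(i)]
\item Every label is a clique of size at most three. Of any two consecutive vertices of a layer, at least one has an empty label.
\item If $|\Lambda(p)|=3$, then one vertex $x(p)$ of $\Lambda(p)$ lies in a later layer than the other two.
\end{enumerate}
Let $A(p)=\emptyset$ if $|\Lambda(p)|\leq1$, let $A(p)=\Lambda(p)$ if $|\Lambda(p)|=2$, and let $A(p)=\Lambda(p)\setminus\{x(p)\}$ if $|\Lambda(p)|=3$. The edges $pu$ with $u\in A(p)$ are \emph{blue}, and all other edges are \emph{red}. The third property is:
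\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item If $A(p)\neq\emptyset$, then its two vertices are joined by a red edge. If $|\Lambda(p)|=3$, then $A(x(p))=A(p)$.
\end{enumerate}

Let $G_1=L_1$ be a single vertex. Given $G_n$, create a new path $R_p$ for every $p\in L_n$, and number its vertices $0,1,2,\ldots$ from its left end $\ell_p$ to its right end $r_p$.
\begin{itemize}
\item If $|\Lambda(p)|\leq2$, then $R_p$ has length $12$. Join $p$ to the vertices $0,3,6,9,12$, and join every member of $\Lambda(p)$ to the vertex $6$.
\item If $|\Lambda(p)|=3$, then $R_p$ has length $34$. Join
$$\begin{array}{rcl}
p&\text{to}&0,\ 11,\ 14,\ 17,\ 20,\ 23,\ 34;\\
\text{both members of }A(p)&\text{to}&2,\ 5,\ 8,\ 11,\ 14,\ 29,\ 32;\\
x(p)&\text{to}&2,\ 5,\ 20,\ 23,\ 26,\ 29,\ 32.
\end{array}$$
\end{itemize}
For every edge $pq$ of $L_n$ with $p$ to the left of $q$, add the edges $r_pq$ and $p\ell_q$, and add a path $M_{pq}$ of length three from $r_p$ to $\ell_q$ with two new interior vertices. The layer $L_{n+1}$ is the union of all the paths $R_p$ and $M_{pq}$.

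Property (i) is clearly preserved. Each new label of size three is $A(p)\cup\{p\}$ or $\Lambda(p)$ for some $p\in L_n$. Each new label of size two is an edge of $L_n$, or $\Lambda(p)\cup\{p\}$ with $|\Lambda(p)|=1$, or $A(p)$, or $\{p,x(p)\}$, and all of these are red edges. So (ii) and (iii) are preserved as well.

\begin{lemma}\label{lem:ehf}
For every $n$, the graph $G_n$ is even-hole-free.
\end{lemma}
\begin{proof}
We use induction on $n$. Assume that $G_n$ is even-hole-free, and suppose that $H$ is an even hole of $G_{n+1}$. For $p\in L_n$, let $J_p=R_p\cup\Lambda(p)\cup\{p\}$.

\sta{\label{st:local} $H\not\subseteq J_p$ for every $p\in L_n$.}

A hole in $J_p$ consists of a subpath of $R_p$ and one or two vertices of the clique $\Lambda(p)\cup\{p\}$. For each vertex of this clique, any two consecutive neighbors on $R_p$ are at odd distance on $R_p$, so the holes with one clique vertex are odd. If a hole has two clique vertices, then their neighborhoods in $R_p$ are incomparable. So $|\Lambda(p)|=3$, and with $u\in A(p)$, the possible subpaths are
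$$[0,2],\ [23,29],\ [32,34]\ \text{ for }\{p,u\};\qquad[0,2],\ [5,11],\ [32,34]\ \text{ for }\{p,x(p)\};$$
and $[14,20]$ for $\{u,x(p)\}$. All have even length, so the hole is odd. This proves \eqref{st:local}.

\medskip
For an edge $pq$ of $L_n$ with $p$ to the left of $q$, the \emph{links} of $pq$ are the three edges $pq$, $r_pq$, $p\ell_q$ and the path $M_{pq}$. Every link has odd length, and if $H$ meets $M_{pq}^*$, then $H$ contains $M_{pq}$.

\sta{\label{st:link} $H$ contains at most one link of each edge $pq$ of $L_n$.}

Since $pr_p$ and $q\ell_q$ are edges, the subgraph induced by any two links of $pq$ has a cycle. So if $H$ contains two of them, then $H\subseteq M_{pq}\cup\{p,q\}$. The only holes in this set are $M_{pq}\cup\{p\}$ and $M_{pq}\cup\{q\}$, and both have length five. This proves \eqref{st:link}.

\medskip
If $\Lambda(p)\neq\emptyset$, let $z_p$ and $z_p'$ be the first and last vertices of $R_p$ with a neighbor in $\Lambda(p)$. Both are complete to $\Lambda(p)$. Let $F_p$ be the subpath of $R_p$ from $\ell_p$ to $z_p$, and let $F_p'$ be the subpath from $z_p'$ to $r_p$. Each of these has length two or six.

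\sta{\label{st:pieces} If $H$ meets $R_p$, then $p\notin H$, and each component of $H\cap R_p$ is $R_p$, $F_p$, or $F_p'$. If $F_p$ (respectively, $F_p'$) is a component, then $H$ has exactly one vertex in $\Lambda(p)$, and it is next to $z_p$ (respectively, $z_p'$) on $H$.}

Let $F$ be a component of $H\cap R_p$. Each of the two edges of $H$ leaving $F$ belongs to a link or goes to the clique $\Lambda(p)\cup\{p\}$. By \eqref{st:local}, at least one belongs to a link, which ends at $\ell_p$ or $r_p$. The other end of this link is joined to $p$ by a second link, so $p\notin H$ by \eqref{st:link}. If both edges leaving $F$ belong to links, then $F=R_p$, again by \eqref{st:link}. Otherwise, $F$ runs from an end of $R_p$, say $\ell_p$, to a neighbor of some $u\in H\cap\Lambda(p)$. Then $z_p\in F$, and the two neighbors of $z_p$ in $H$ are $u$ and the predecessor of $z_p$ on $R_p$. Hence $F=F_p$, and since $z_p$ is complete to $\Lambda(p)$, we have $H\cap\Lambda(p)=\{u\}$. The case of $r_p$ is the same. This proves \eqref{st:pieces}.

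\medskip
For each $p\in L_n$ such that $H$ meets $R_p\cup\{p\}$, we define a subpath $Y_p$ of $H$. If $H\cap R_p$ has two components, let $Y_p$ consist of $F_p$, $F_p'$, and the vertex of $H\cap\Lambda(p)$. Otherwise, let $Y_p=H\cap(R_p\cup\{p\})$. By \eqref{st:pieces}, each $Y_p$ has even length and has a vertex complete to $\Lambda(p)$. A vertex of $Y_p\cap\Lambda(p)$ has both its neighbors on $H$ in $R_p$, so the paths $Y_p$ are pairwise disjoint, and every edge of $H$ leaving $Y_p$ either belongs to a link or goes to a vertex of $\Lambda(p)$ that lies in no $Y_q$.

Contract each $Y_p$ to the vertex $p$, and replace each link in $H$ by the corresponding edge of $L_n$. This preserves the parity of the length. By \eqref{st:local} and \eqref{st:link}, at least three vertices remain, so we obtain an even cycle $H'$ of $G_n$. By induction, $H'$ has a chord.

The chord has an end $p\in L_n$, since otherwise it is a chord of $H$. Suppose that its other end is $u\in\Lambda(p)$. Then $u\in H$ has a neighbor in $Y_p$; the edge between them belongs to $H$, so $pu$ is an edge of $H'$, a contradiction. Thus the chord is an edge $pq$ of $L_n$. Then each of $p,q$ is incident with at most one edge of $H'$ in $L_n$, and so each has a neighbor in an earlier layer. This contradicts (i).
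\end{proof}

\begin{lemma}\label{lem:square}
For every $n$, the graph $G_n$ is $(P_8^2,K_5)$-free.
\end{lemma}
\begin{proof}
By (i), a clique of size at least three has only one vertex $p$ in the latest layer that it meets, and so it lies in $\Lambda(p)\cup\{p\}$. Hence $G_n$ is $K_5$-free, and by (iii), every triangle is of one of two kinds:
\begin{itemize}
\item a triangle of the \emph{first kind} is $A(p)\cup\{p\}$ for some $p$;
\item a triangle of the \emph{second kind} consists of a red edge $yy'$ with $A(y)=A(y')$ and a vertex $u\in A(y)$, called its \emph{apex}.
\end{itemize}
In both cases, exactly one edge of the triangle is red.

\sta{\label{st:diamond} Let $T,T'$ be the two triangles of an induced diamond, and let $e$ be their common edge. If $e$ is blue, then $T$ and $T'$ are of the second kind and have the same apex. If $e$ is red, then one of them is of the first kind.}

Suppose that $e=yu$ is blue, with $A(y)=\{u,v\}$. The only triangle of the first kind containing $e$ is $\{y,u,v\}$. A triangle of the second kind containing $e$ has apex $u$, and its third vertex $y'$ satisfies $A(y')=A(y)$ and so is adjacent to $v$. Since $T\cup T'$ is not a clique, the first assertion follows. If $e=yy'$ is red and both triangles are of the second kind, then their apexes lie in $A(y)$ and are adjacent, a contradiction. This proves \eqref{st:diamond}.

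\medskip
Suppose that $v_1,\ldots,v_8$ induce $P_8^2$, and let $T_i=\{v_i,v_{i+1},v_{i+2}\}$ for $1\leq i\leq6$. For $1\leq i\leq5$, the set $T_i\cup T_{i+1}$ is a diamond; let $e_i$ be the common edge of its triangles. For $2\leq i\leq5$, the triangle $T_i$ contains both $e_{i-1}$ and $e_i$. One of these is blue, so $T_i$ is of the second kind by \eqref{st:diamond}. Applying \eqref{st:diamond} again, we see that $e_2,e_3,e_4$ are blue, and that $T_2,T_3,T_4,T_5$ have the same apex. But $T_2\cap T_5=\emptyset$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
For $p\in L_j$, every vertex of $\Lambda(p)\cup\{p\}$ has a neighbor in $R_p\subseteq L_{j+1}$. By induction, every vertex has a neighbor in each later layer. Contracting the layers of $G_n$ therefore gives $K_n$, and so $\tw(G_n)\geq n-1$. Lemmas \ref{lem:ehf} and \ref{lem:square} complete the proof.
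\end{proof}

\end{document}
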